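\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_\ell}
\newcommand{\St}{\mathrm{St}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\Nu}{N_{\mathrm{u}}}
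\newcommand{\Ns}{N_{\mathrm{s}}}
\newcommand{\bt}{\mathbf{t}}

\title[Nearly linear inertial multiplicity bounds]{Nearly linear inertial multiplicity bounds for two dimensional projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there are $O_{q,\epsilon}(N^{1+\epsilon})$ odd irreducible representations $G_\Q\to\PGL_2(\F_q)$ with prescribed tame inertia, where $N$ is the product of the ramified primes. The previous bound, due to Alberts, has exponent $2$ or $4$ at each prime. We also count representations over $\Fb$ with no restriction on the image, and prove that for this count the exponent $1$ is optimal. It follows that the number of $\PSL_2(\F_q)$ and $\PGL_2(\F_q)$ number fields of bounded discriminant (not totally real, if $q$ is odd) is bounded by the square of Malle's prediction.
\end{abstract}

\maketitle

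\section{Introduction}

This paper estimates how many odd irreducible projective representations of $G_\Q$ in dimension two and characteristic $\ell$ can share the same tame inertia. Write $I_p\le G_\Q$ for an inertia group at $p$. Following Alberts \cite{Alb}, for a surjection $\bar\rho$ from $G_\Q$ onto a finite group $G$ and a nontrivial cyclic subgroup $C\le G$, we let $\inv_{G,C}(\bar\rho)$ be the product of those primes $p\nmid|G|$ at which $\bar\rho(I_p)$ is conjugate to $C$.

A nontrivial cyclic subgroup of $\PGL_2(\Fb)$ is either unipotent of order $\ell$ or semisimple of order prime to $\ell$. Its \emph{type} is the symbol $\uu$ in the first case and its order $t\ge2$ in the second. To a prime $p$ and a type we attach the weight
\[
 w_p(\uu)=p+1,\qquad
 w_p(t)=\frac{\varphi(t)}{2}\Big((p+1)\,\mathbf 1_{t\mid p-1}+(p-1)\,\mathbf 1_{t\mid p+1}\Big).
\]
For example, $w_p(2)=p$ for odd $p$. We write $w_p(C)$ for the weight of the type of $C$.

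\begin{theorem}\label{thm:main}
Let $q$ be a power of a prime $\ell$ and let $G\le\PGL_2(\F_q)$ be irreducible. For every tuple $(N_C)$ indexed by the conjugacy classes of nontrivial cyclic subgroups of $G$,
\[
 \#\left\{\bar\rho:G_\Q\twoheadrightarrow G\ :\ \substack{\displaystyle\bar\rho\text{ is odd, and}\\[2pt] \displaystyle\inv_{G,C}(\bar\rho)=N_C\text{ for all }C}\right\}
 \ll_q\ \prod_C\prod_{\substack{p\mid N_C\\ p\ne\ell}}w_p(C)\ \ll_{q,\epsilon}\ \prod_C N_C^{1+\epsilon}.
\]
\end{theorem}

Alberts \cite[Theorem 1.1]{Alb} bounds the same set by $O_q(\prod_C N_C^{2e(G,C)})$. There $e(G,C)=2$ if $C$ is semisimple and some element of $G$ interchanges its two fixed points, and $e(G,C)=1$ otherwise. Theorem \ref{thm:main} replaces both of the exponents $2$ and $4$ by $1+\epsilon$.

The proof does not use that the coefficient field is small, and it gives a bound for all images at once. In that form the bound is optimal in the ramification. Let $N$ be squarefree, let $\bt=(t_p)_{p\mid N}$ be a tuple of types, and put $w(\bt)=\prod_{p\mid N}w_p(t_p)$. For a prime $\ell\nmid N$, let $R_\ell(\bt)$ be the number of conjugacy classes of odd irreducible $\bar\rho:G_\Q\to\PGL_2(\Fb)$ that are unramified outside $\ell N$ and are tamely ramified, with $\bar\rho(I_p)$ of type $t_p$, at each $p\mid N$. No condition is imposed at $\ell$.

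\begin{theorem}\label{thm:uniform}
Let $N$ and $\bt$ be as above.
\begin{enumerate}[(i)]
\item For every prime $\ell\nmid N$ we have $R_\ell(\bt)\le 4\ell(\ell+1)\,w(\bt)$.
\item We have $R_\ell(\bt)\ge w(\bt)$ for every prime $\ell$ outside a set $\mathcal E=\mathcal E(\bt)$ that satisfies
\[
 \sum_{\ell\in\mathcal E}\log\ell\ll_\epsilon(\log 3N)^{1+\epsilon}.
\]
\end{enumerate}
\end{theorem}

Suppose that $w(\bt)\neq0$ and that the semisimple types $t_p$ are bounded. Then $w(\bt)=N^{1+o(1)}$, and by Chebyshev's estimate there is a prime $\ell\ll_\epsilon(\log 3N)^{1+\epsilon}$ outside $\mathcal E$. For this prime $R_\ell(\bt)=N^{1+o(1)}$. So no bound $R_\ell(\bt)\ll\ell^AN^{1-\delta}$ with $\delta>0$ can hold, whichever inertia types one allows.

As in \cite{Alb}, we begin with Tate's lifting theorem and Serre's modularity conjecture. We then do not count the newforms of a given level, since most of them have the wrong inertia and many others are congruent to one another. Instead we locate each representation in the cohomology of $\SL_2(\Z)$ with coefficients in a \emph{simple} module in characteristic $\ell$. A ramified prime $p$ contributes a simple $\GL_2(\F_p)$-module, which has dimension at most $p+1$ and which the inertia determines up to twist and a few choices.

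The tools are not new. The reduction to simple coefficients is due to Ash--Stevens \cite{AS}. Reductions of types are used to study congruences by Diamond--Taylor \cite{DT} and Conrad--Diamond--Taylor \cite{CDT}, and newforms of given type are counted by Weinstein \cite{Wei}. For the lower bound we control congruences by a discriminant, an idea which Centeleghe \cite{Cen} used for computations in level one. Estimating such a discriminant through the Sturm bound is standard; see for instance \cite[Lemma 3.8]{KMRX}.

We turn to number fields. For a transitive permutation group $G$ of degree $n$, let $\mathcal F_{\disc,\Q}(G;X)$ be the set of surjections $G_\Q\to G$ whose associated field of degree $n$ has absolute discriminant at most $X$. If $G\le\PGL_2(\F_q)$, let $\mathcal F^{\rm odd}_{\disc,\Q}(G;X)$ be the subset of odd ones. For odd $q$ these correspond to the fields that are not totally real. Put $\ind_n(g)=n-\#\{\text{orbits of }g\}$ and $a(G)=\min_{g\ne1}\ind_n(g)$. Let $b(G)$ be the number of distinct orders of elements of index $a(G)$.

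\begin{corollary}\label{cor:fields}
Let $G\le\PGL_2(\F_q)$ be irreducible, in any faithful transitive permutation representation, and let $X\ge2$.
\begin{enumerate}[(i)]
\item If $q$ is even, then $\#\mathcal F_{\disc,\Q}(G;X)\ll_q X^{2/a(G)}(\log X)^{b(G)-1}$.
\item If $q$ is odd, then $\#\mathcal F^{\rm odd}_{\disc,\Q}(G;X)\ll_q X^{2/a(G)}(\log X)^{b(G)-1}$.
\end{enumerate}
\end{corollary}

Malle \cite{Mal} predicts the exponent $1/a(G)$, and \cite[Corollary 1.2]{Alb} gives an exponent between $3/a(G)$ and $5/a(G)$. Consider the action on the projective line, of degree $q+1$. For $q=2^d\ge8$ we obtain $O_q(X^{4/q})$ fields with group $\PSL_2(\F_q)$, where the exponent in \cite{Alb} is at least $15/(2q+2)$. For odd $q\ge5$ we obtain $O_q(X^{4/(q-1)})$ fields with group $\PGL_2(\F_q)$ that are not totally real, where the exponent in \cite{Alb} is $10/(q-1)$. Lemke Oliver's bounds \cite{LO} hold over every base field and with no condition at infinity, but for these groups they have the shape $X^{O(1)}$. For the dihedral groups and for $A_4$, $S_4$ and $A_5$, class field theory and forms of weight one are also available and can do better; see \cite{Klu,MV}. The groups of interest here are those containing $\PSL_2(\F_q)$ for larger $q$.

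There is a close parallel with class field theory. An imaginary quadratic field of discriminant $-D$ has $D^{1/2+o(1)}$ unramified characters in total, while only $O_{m,\epsilon}(D^\epsilon)$ of them are expected to have a given order $m$. Theorem \ref{thm:uniform} is a two dimensional counterpart of the first statement.

\begin{remark}
The counterpart of the second statement is the bound $\prod_CN_C^\epsilon$ for a \emph{fixed} group $G$ (compare \cite[Conjecture 1.3]{EV}), which would give Malle's exponent. We do not prove this, and Theorem \ref{thm:uniform}(ii) makes no claim about a fixed $G$. Already for dihedral $G$ that bound contains the conjecture on $m$-torsion in class groups of imaginary quadratic fields. We also do not remove the hypothesis that $\bar\rho$ is odd when $q$ is odd.
\end{remark}

\section{Proof of the results}

All Galois representations are continuous. A subgroup of $\PGL_2(\Fb)$ is \emph{irreducible} if it fixes no point of $\mathbb P^1(\Fb)$. A projective representation $\bar\rho$ is \emph{odd} if its lifts $\rho$ to $\GL_2(\Fb)$ have determinant $-1$ at complex conjugation. This is automatic for $\ell=2$. We write $N(\rho)$ for the prime-to-$\ell$ Artin conductor of $\rho$, and $\omega$ for the mod $\ell$ cyclotomic character.

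Regard $\overline\Q$ as a subfield of $\C$, and fix an embedding $\overline\Q\hookrightarrow\overline\Q_\ell$ for each $\ell$. A \emph{newform} is a normalized cuspidal newform $f=\sum a_f(n)e^{2\pi inz}$ of weight at least $2$ and any character. Let $\pi_f=\bigotimes_p\pi_{f,p}$ be the associated representation of $\GL_2$ of the finite adeles. Let $r_f$ be the associated $\ell$-adic Galois representation, and $\rho_f$ its semisimplified reduction. We use Serre's conjecture \cite{Ser87} in the following form.

\begin{theorem}[Khare--Wintenberger \cite{KW}, Kisin \cite{Kis}]\label{thm:serre}
Every odd irreducible $\rho:G_\Q\to\GL_2(\Fb)$ is isomorphic to $\rho_f$ for a newform $f$ of Serre's weight $k(\rho)\geq2$ and of level dividing $N(\rho)$.
\end{theorem}

\subsection{Tame inertia and representations of $\GL_2(\F_p)$}

Let $p\neq\ell$. For characters $\chi_1,\chi_2$ of $\F_p^\times$ with values in $\overline\Q^\times$, let $I(\chi_1,\chi_2)$ be the representation of $\GL_2(\F_p)$ induced from the Borel subgroup. It is irreducible if $\chi_1\ne\chi_2$, and $I(\chi,\chi)=(1\oplus\St_p)\otimes(\chi\circ\det)$, where $\St_p$ is the Steinberg representation, of dimension $p$. For a character $\theta\ne\theta^p$ of $\F_{p^2}^\times$, let $\Theta(\theta)\cong\Theta(\theta^p)$ be the corresponding irreducible cuspidal representation. The characters are as follows, where $z\in\F_p^\times$, $x\ne y$ and $\xi\in\F_{p^2}\setminus\F_p$.
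\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
 & z & z\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right) & \left(\begin{smallmatrix}x&0\\0&y\end{smallmatrix}\right) & \xi\\[3pt] \hline
I(\chi_1,\chi_2) & (p+1)\chi_1\chi_2(z) & \chi_1\chi_2(z) & \chi_1(x)\chi_2(y)+\chi_1(y)\chi_2(x) & 0\\
\Theta(\theta) & (p-1)\theta(z) & -\theta(z) & 0 & -\theta(\xi)-\theta(\xi^p)
\end{array}
\end{equation}

Let $K(p)$ be the kernel of $\GL_2(\Z_p)\to\GL_2(\F_p)$, and view characters of $\F_p^\times$ and $\F_{p^2}^\times$ as tame characters of $I_p$. We recall the consequence of Carayol's local-global compatibility \cite{Car} and the local Langlands correspondence that we need (see \cite[\S4]{CDT} or Henniart's appendix to \cite{BM}). The representation $r_f$ is at most tamely ramified at $p$ if and only if $\pi_{f,p}^{K(p)}\ne0$. In that case one of the following holds.
\begin{enumerate}[(a)]
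\item $r_f|_{I_p}\cong\chi_1\oplus\chi_2$, and $\pi_{f,p}^{K(p)}\cong I(\chi_1,\chi_2)$.
\item $r_f|_{I_p}$ is $\chi$ times a nontrivial unipotent representation, and $\pi_{f,p}^{K(p)}\cong\St_p\otimes(\chi\circ\det)$.
\item $r_f|_{I_p}\cong\theta\oplus\theta^p$ with $\theta\ne\theta^p$, and $\pi_{f,p}^{K(p)}\cong\Theta(\theta)$.
\end{enumerate}
If $\rho_f$ is irreducible and at most tamely ramified at $p$, then so is $r_f$. Indeed, wild inertia is a pro-$p$ group, while the kernel of reduction on the image of $r_f$ is pro-$\ell$.

For $M\ge1$ put $\Xi_M=\Hom((\Z/M)^\times,\Fb^\times)$. This group acts on $\Fb[\GL_2(\Z/M)]$-modules by twisting through the determinant. A bar over a character denotes its reduction modulo $\ell$.

\begin{lemma}\label{lem:local}
For each type $t$ there is a set $\mathcal V_p(t)$ of simple $\Fb[\GL_2(\F_p)]$-modules, stable under duality and under twisting by $\Xi_p$, with the following properties.
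\begin{enumerate}[(i)]
\item $\sum_{V\in\mathcal V_p(t)}\dim V\le|\Xi_p|\,w_p(t)$.
\item Suppose that $\rho_f$ is irreducible and tamely ramified at $p$, and that the projective image of $\rho_f(I_p)$ has type $t$. Then every simple constituent of the reduction of $\pi_{f,p}^{K(p)}$ lies in $\mathcal V_p(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The constituents of a reduction are determined by the values of the character on elements of order prime to $\ell$. By \eqref{eq:table}, the constituents of $I(\chi_1,\chi_2)$ therefore depend only on the unordered pair $\{\bar\chi_1,\bar\chi_2\}$, and those of $\Theta(\theta)$ depend only on $\{\bar\theta,\bar\theta^p\}$.

Suppose first that $t\ge2$ is an integer. Let $\mathcal V_p(t)$ consist of the constituents of those $I(\chi_1,\chi_2)$ for which $\bar\chi_1/\bar\chi_2$ has order $t$, and of those $\Theta(\theta)$ for which $\bar\theta^{p-1}$ has order $t$. The first kind occurs only if $t\mid p-1$, and gives at most $|\Xi_p|\varphi(t)/2$ pairs $\{\bar\chi_1,\bar\chi_2\}$. The second kind occurs only if $t\mid p+1$. The kernel of $\bar\theta\mapsto\bar\theta^{p-1}$ has order $|\Xi_p|$, so it gives at most $|\Xi_p|\varphi(t)/2$ pairs $\{\bar\theta,\bar\theta^p\}$. The dimensions are $p+1$ and $p-1$ respectively, which proves (i). In (ii), the two characters of $\rho_f|_{I_p}$ have ratio of order $t$. So we are in case (a) or (c), with a representation of one of the two kinds just listed.

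Now let $\mathcal V_p(\uu)$ consist of the constituents of all the $I(\chi,\chi)$. These depend only on $\bar\chi\in\Xi_p$, which proves (i). In (ii), the semisimplification of $\rho_f|_{I_p}$ is scalar, so the claim is clear in cases (a) and (b). In case (c) we have $\bar\theta=\bar\theta^p$, so $\bar\theta$ is the composite of some $\bar\chi\in\Xi_p$ with the norm. By \eqref{eq:table}, the Brauer character of $\Theta(\theta)$ is then that of $I(\chi,\chi)$ minus twice that of $\chi\circ\det$. Its constituents again lie in $\mathcal V_p(\uu)$.

Stability under twists and duals is clear from the definitions.
\end{proof}

\subsection{Lifting projective representations}

The next lemma is a standard consequence of Tate's theorem; compare \cite[\S2.2]{Alb}.

\begin{lemma}\label{lem:lift}
Let $\bar\rho:G_\Q\to\PGL_2(\Fb)$ have image $G$. Then $\bar\rho$ has a lift $\rho:G_\Q\to\GL_2(\Fb)$ with the following properties at every prime $p\ne\ell$. If $\bar\rho$ is unramified at $p$, so is $\rho$. If $\bar\rho$ is tamely ramified at $p$, so is $\rho$. If $\bar\rho$ is wildly ramified at $p$, the exponent of $p$ in $N(\rho)$ is bounded in terms of $p$ and $G$.
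\end{lemma}

\begin{proof}
By Tate's theorem \cite[\S6]{Ser77}, $H^2(G_K,\Fb^\times)=0$ for $K=\Q$ and $K=\Q_p$. So global and local lifts exist. Choose a global lift $\rho_0$. Every character $G_{\Q_p}\to\Fb^\times$ agrees on $I_p$ with a Dirichlet character of $p$-power conductor. It is therefore enough to find, at each of the finitely many primes $p\ne\ell$ where $\rho_0$ ramifies, a twist of $\rho_0|_{G_{\Q_p}}$ with the required property.

If $\bar\rho$ is unramified at $p$, put $J=I_p$ and $A=\Fb^\times$. If it is tamely ramified, let $J$ be the wild inertia group and let $A$ be the $p$-primary part of $\Fb^\times$. In both cases $\rho_0|_J$ is a scalar character $J\to A$ that is invariant under conjugation by $G_{\Q_p}$. The obstruction to extending it to $G_{\Q_p}$ lies in $H^2(G_{\Q_p}/J,A)$. This group vanishes: in the first case $G_{\Q_p}/J=\widehat\Z$, and in the second the Sylow $p$-subgroup of $G_{\Q_p}/J$ is $\Z_p$. Twisting by the inverse of an extension makes the lift trivial on $J$.

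For the wild case, fix a lift of each of the finitely many homomorphisms $G_{\Q_p}\to G$. Then $\rho_0|_{G_{\Q_p}}$ is a twist of one of these lifts.
\end{proof}

\subsection{The multiplicity bound}

Put $\Gamma=\SL_2(\Z)$. Let $V$ be a module for the semigroup of integer matrices whose determinant is positive and prime to $M$. Then $H^1(\Gamma,V)$ carries commuting Hecke operators $T_v$, indexed by the primes $v\nmid M$, which are compatible with long exact sequences \cite[\S1]{AS}. This applies to $\Sym^{k-2}$ of the standard module, to representations of $\GL_2(\Z/M)$, and to their tensor products.

For a complex representation $\sigma$ of $\GL_2(\Z/M)$, the Eichler--Shimura isomorphism reads
\begin{equation}\label{eq:ES}
 H^1_{\rm par}(\Gamma,\Sym^{k-2}\C^2\otimes\sigma^\vee)\ \cong\ \bigoplus_f\Hom_{\GL_2(\widehat\Z)}(\sigma,\pi_f)^{\oplus2}.
\end{equation}
The sum is over the newforms of weight $k$, and $T_v$ acts on the summand for $f$ by $a_f(v)$. This is the $\sigma$-part of the usual decomposition of the parabolic cohomology of the modular curve $\Gamma\backslash(\mathbb H\times\GL_2(\Z/M))$ of full level $M$. Other normalizations, here or in (a)--(c), dualize $\sigma$ or twist the eigenvalues by a character. This does not affect the argument, because the families of modules that we use for the upper bound are stable under both operations.

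\begin{proposition}\label{prop:count}
Let $\ell$, $M_0$ and $N$ be pairwise coprime, with $N$ squarefree, and let $\bt=(t_p)_{p\mid N}$. Consider the odd irreducible $\bar\rho:G_\Q\to\PGL_2(\Fb)$ that have type $t_p$ at each $p\mid N$, and that have a lift $\rho$ which is tamely ramified at each $p\mid N$ and satisfies $N(\rho)\mid M_0N^2$. They form at most
\[
 4\ell(\ell+1)\,M_0^4\,w(\bt)
\]
conjugacy classes.
\end{proposition}

\begin{proof}
Put $M=\ell M_0N$. Let $\mathcal V$ be the set of simple $\Fb[\GL_2(\Z/M)]$-modules
\[
 V_\ell\otimes V_0\otimes\bigotimes_{p\mid N}V_p ,
\]
where $V_\ell$ and $V_0$ are arbitrary simple modules for $\GL_2(\F_\ell)$ and $\GL_2(\Z/M_0)$, and $V_p\in\mathcal V_p(t_p)$. The set $\mathcal V$ is stable under twisting by $\Xi_M$. The possible $V_\ell$ are $\Sym^j\otimes\det^i$ with $0\le j\le\ell-1$ and $0\le i\le\ell-2$, so their dimensions add up to $|\Xi_\ell|\,\ell(\ell+1)/2$. The dimensions of the possible $V_0$ add up to at most $|\GL_2(\Z/M_0)|\le M_0^4$. Since $\Gamma$ is generated by two elements, $\dim H^1(\Gamma,V)\le2\dim V$ for every $V$. Hence, by Lemma \ref{lem:local}(i), the Hecke module $\mathcal H=\bigoplus_{V\in\mathcal V}H^1(\Gamma,V)$ satisfies
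\begin{equation}\label{eq:dimH}
 \dim\mathcal H\le|\Xi_M|\,\ell(\ell+1)\,M_0^4\,w(\bt).
\end{equation}

Let $\bar\rho$ and $\rho$ be as in the statement. We claim that the system of eigenvalues $(\tr\rho(\mathrm{Frob}_v))_{v\nmid M}$ occurs in $\mathcal H$. By Theorem \ref{thm:serre}, $\rho\cong\rho_f$ for a newform $f$ of some weight $k\geq 2$ and of level dividing $M_0N^2$. As $r_f$ is tame at the primes dividing $N$, the representation $\pi_f$ contains a nonzero representation
\[
 \sigma=\sigma_0\otimes\bigotimes_{p\mid N}\pi_{f,p}^{K(p)}
\]
of $\GL_2(\Z/M_0N)$, where $\sigma_0$ is a representation of $\GL_2(\Z/M_0)$. Choose a finite extension of $\Q_\ell$ over which $f$ and $\sigma$ are defined, with ring of integers $\mathcal O$ and uniformizer $\varpi$. Let $L$ be the tensor product of $\Sym^{k-2}\mathcal O^2$ with a stable lattice in $\sigma^\vee$. By \eqref{eq:ES}, the system $(a_f(v))$ occurs in $H^1(\Gamma,L)[1/\varpi]$. The $\mathcal O$-module $H^1(\Gamma,L)$ is finitely generated, so by Nakayama's lemma the reduced system occurs in
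\[
 H^1(\Gamma,L)/\varpi\ \subseteq\ H^1(\Gamma,L/\varpi).
\]
Now $W=L\otimes_{\mathcal O}\Fb$ is a module for $\GL_2(\Z/M)$. For a submodule $W'$, the sequence $H^1(\Gamma,W')\to H^1(\Gamma,W)\to H^1(\Gamma,W/W')$ is exact, so a system occurring in the middle occurs at one of the ends. By induction our system occurs in $H^1(\Gamma,V)$ for a simple constituent $V$ of $W$. Lemma \ref{lem:local}(ii) shows that $V\in\mathcal V$, which proves the claim.

Twisting $V$ by a character in $\Xi_M$ leaves the space $H^1(\Gamma,V)$ unchanged and twists the Hecke operators. So the system of $\rho\otimes\chi$ occurs in $\mathcal H$ for every $\chi\in\Xi_M$. At most four characters $\chi$ satisfy $\rho\otimes\chi\cong\rho$, since the corresponding intertwiners are linearly independent $2\times2$ matrices. By Chebotarev's theorem, and because an irreducible representation over $\Fb$ is determined by its trace, $\bar\rho$ thus accounts for at least $|\Xi_M|/4$ different systems in $\mathcal H$. For the same reason, nonconjugate $\bar\rho$ account for disjoint sets of systems. There are at most $\dim\mathcal H$ systems in all, and \eqref{eq:dimH} finishes the proof.
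\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(i)]
Apply Lemma \ref{lem:lift}, and then Proposition \ref{prop:count} with $M_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be squarefree and prime to $\ell|G|$, and let $\bt=(t_p)_{p\mid N}$. A surjection onto $G$ can be wildly ramified only at primes dividing $|G|$. So if it is unramified outside $\ell|G|N$, Lemma \ref{lem:lift} gives a lift $\rho$ that is tame at the primes dividing $N$ and has $N(\rho)\mid M_0N^2$. Here $M_0$ depends only on $G$ and is supported on the primes $p\ne\ell$ dividing $|G|$. A conjugacy class of projective representations contains at most $|\mathrm{Aut}(G)|$ surjections onto $G$. Proposition \ref{prop:count} therefore gives
\begin{equation}\label{eq:fixedG}
 \#\left\{\bar\rho:G_\Q\twoheadrightarrow G\ :\ \substack{\displaystyle\bar\rho\text{ is odd, unramified outside }\ell|G|N,\\[2pt] \displaystyle\text{and of type }t_p\text{ at each }p\mid N}\right\}\ll_q w(\bt).
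\end{equation}
If the set in the theorem is nonempty, the $N_C$ are squarefree, pairwise coprime, and prime to $|G|$. Take $N$ to be the prime-to-$\ell$ part of $\prod_CN_C$, and let $t_p$ be the type of $C$ when $p\mid N_C$. This gives the first inequality. The second holds because $w_p(C)\ll_qp$ and $A^{\#\{p\mid N\}}\ll_{A,\epsilon}N^\epsilon$ for any constant $A$.
\end{proof}

\subsection{The lower bound}

For a complex representation $\sigma$ of $\GL_2(\Z/N)$, put
\[
 m_k(\sigma)=\sum_f\dim\Hom_{\GL_2(\widehat\Z)}(\sigma,\pi_f),
\]
the sum being over the newforms of weight $k$. Precise formulas for such sums are in \cite{Wei}. A crude one is enough for us.

\begin{lemma}\label{lem:dim}
Let $k\ge3$. If $-1$ acts on $\sigma$ by $(-1)^k$, then
\[
 \Big|m_k(\sigma)-\frac{k-1}{12}\dim\sigma\Big|\le2\dim\sigma .
\]
If $-1$ acts by $(-1)^{k-1}$, then $m_k(\sigma)=0$.
\end{lemma}

\begin{proof}
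Put $W=\Sym^{k-2}\C^2\otimes\sigma^\vee$. In the second case $-1\in\Gamma$ acts on $W$ by $-1$, so $H^1(\Gamma,W)=0$. In the first case $W$ is a module for $\PSL_2(\Z)=C_2*C_3$, and it has no invariants because $k\ge3$. Hence
\[
 \dim H^1(\Gamma,W)=\dim W-\dim W^{C_2}-\dim W^{C_3}.
\]
An elliptic element of $\Gamma$ has trace $0$ or $\pm1$ on $\Sym^{k-2}\C^2$. So the right side differs from $\frac16\dim W$ by at most $(\frac12+\frac23)\dim\sigma$. The quotient $H^1/H^1_{\rm par}$ embeds in the coinvariants of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ on $W$. These have dimension at most $\dim\sigma$, since this element acts by a single Jordan block on $\Sym^{k-2}\C^2$ and is diagonalizable on $\sigma^\vee$. Now apply \eqref{eq:ES}.
\end{proof}

We also need the theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edi}. Let $f$ have level prime to $\ell$ and weight $3\le k\le\ell-2$. If $a_f(\ell)$ reduces to zero, then $\rho_f|_{G_{\Q_\ell}}$ is irreducible, and $I_\ell$ acts through the $(k-1)$st powers of the two fundamental characters of level two. Otherwise $\rho_f|_{G_{\Q_\ell}}$ has a subrepresentation which is an unramified twist of $\omega^{k-1}$, and the quotient is the unramified character sending Frobenius to the reduction of $a_f(\ell)$. This has three consequences.
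\begin{enumerate}[(D1)]
\item The representation $\rho_f$ determines the reduction of $a_f(\ell)$.
\item If $\rho_f$ is irreducible, then $k(\rho_f)=k$, by Serre's definition of the weight \cite[\S2]{Ser87}.
\item If $\rho_f$ is reducible, then $\rho_f\cong\psi_1\oplus\psi_2\omega^{k-1}$ with $\psi_1,\psi_2$ unramified at $\ell$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:uniform}(ii)]
We may assume that $w(\bt)\ne0$. Write $N=\Nu\Ns$, where $\Nu$ is the product of the primes with $t_p=\uu$. Put
\[
 \Nu^+=\prod_{p\mid\Nu}(p+1),\qquad Y=\varphi(\Ns)\,w(\bt).
\]

\emph{Step 1: a family of newforms.} For $p\mid\Ns$, let $\Sigma_p$ be the sum of the distinct $I(\chi_1,\chi_2)$ with $\chi_1/\chi_2$ of order $t_p$ and the distinct $\Theta(\theta)$ with $\theta^{p-1}$ of order $t_p$. Counting as in Lemma \ref{lem:local} gives $\dim\Sigma_p=(p-1)w_p(t_p)$. Thus $\Sigma=\bigotimes_{p\mid\Ns}\Sigma_p$ has dimension $Y/\Nu^+$. One of the two eigenspaces of $-1$ on $\Sigma$ has dimension $D\ge Y/(2\Nu^+)$. Let $k$ be the least integer such that $(-1)^k$ is the corresponding eigenvalue and
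\[
 k-1\ge120\,\Nu^+/\varphi(\Nu).
\]
By Mertens' theorem, $k\ll(\log\log16N)^2$.

For $d\mid\Nu$ write $\St_d=\bigotimes_{p\mid d}\St_p$. Let $\mathcal A$ be the set of newforms $f$ of weight $k$ with $\Hom_{\GL_2(\widehat\Z)}(\St_{\Nu}\otimes\Sigma,\pi_f)\ne0$. This set is stable under Galois conjugation, because $\St_{\Nu}\otimes\Sigma$ has a rational character. For any $\ell\nmid N$, cases (a)--(c) show that a newform $f$ of weight $k$ lies in $\mathcal A$ exactly when the following conditions hold.
\begin{itemize}
\item Its level divides $N^2$, and $r_f$ is at most tamely ramified at each $p\mid N$.
\item For $p\mid\Nu$, the group $r_f(I_p)$ is unipotent, possibly trivial.
\item For $p\mid\Ns$, the two characters of $r_f|_{I_p}$ have ratio of order $t_p$.
\end{itemize}
They also show that the $\Hom$ space is then one dimensional. Let $\mathcal B\subseteq\mathcal A$ consist of the forms whose level is divisible by $\Nu$. For $f\in\mathcal A$ and $p\mid\Nu$, the space $\pi_{f,p}^{K(p)}$ is $\St_p$ if $p$ divides the level and $1\oplus\St_p$ otherwise. Inclusion--exclusion and Lemma \ref{lem:dim} give
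\begin{equation}\label{eq:B}
 |\mathcal B|=\sum_{d\mid\Nu}\mu(\Nu/d)\,m_k(\St_d\otimes\Sigma)\ge\Big(\frac{k-1}{12}\varphi(\Nu)-2\Nu^+\Big)D\ge4Y.
\end{equation}
The same lemma bounds $g=|\mathcal A|$:
\begin{equation}\label{eq:g}
 g=m_k(\St_{\Nu}\otimes\Sigma)\le\Big(\frac{k-1}{12}+2\Big)\Nu D\le kY.
\end{equation}

\emph{Step 2: congruences are rare.} For $f\in\mathcal A$, the series $\sum_{(n,N)=1}a_f(n)e^{2\pi inz}$ lies in $S_k(\Gamma_1(N^4))$. These $g$ series are linearly independent, by strong multiplicity one. By the valence formula, a nonzero element of $S_k(\Gamma_1(N^4))$ has a nonzero coefficient of index at most $kN^8$. Hence there are distinct integers $n_1,\dots,n_g\le kN^8$, prime to $N$, for which the square matrix $A=(a_f(n_j))_{f\in\mathcal A,\,j\le g}$ is invertible.

The matrix $B=A^{\mathsf T}A$ has entries in $\Z$, since $\mathcal A$ is Galois stable. Deligne's bound gives $|a_f(n)|\le2n^{k/2}$. Hadamard's inequality and $g\le kN^8$ then give
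\[
 \log|\det B|\ll gk\log(kN).
\]

Let $\ell\ge k+2$ be a prime not dividing $N$, and let $g_\ell$ be the number of isomorphism classes among the $\rho_f$ with $f\in\mathcal A$. By (D1) and the Hecke relations, $\rho_f$ determines the reduction of $a_f(n)$ for every $n$ prime to $N$. So the reduction of $A$ has at most $g_\ell$ distinct rows, and $B$ has rank at most $g_\ell$ modulo $\ell$. The Smith normal form shows that $\ell^{\,g-g_\ell}$ divides $\det B$. With \eqref{eq:g}, this yields
\[
 \sum_{\substack{\ell\ge k+2\\ \ell\nmid N}}(g-g_\ell)\log\ell\ \ll\ k^2Y\log(kN).
\]
Let $\mathcal E$ consist of the primes $\ell\le k+1$, the primes dividing $\prod_{p\mid N}p(p^2-1)$, and the remaining primes for which $g-g_\ell>Y$. Then
\[
 \sum_{\ell\in\mathcal E}\log\ell\ll k^2\log(kN)\ll_\epsilon(\log3N)^{1+\epsilon}.
\]

\emph{Step 3: discarding degenerate reductions.} Fix $\ell\notin\mathcal E$, so that $g_\ell\ge g-Y$. For $p\mid N$, the characters of $I_p$ in (a)--(c) have order dividing $p^2-1$, which is prime to $\ell$. Reduction is therefore injective on them and preserves their orders.

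Suppose that $f\in\mathcal A$ and that $\rho_f$ is reducible. The characters $\psi_1,\psi_2$ of (D3) are unramified at the primes dividing $\Nu$ and tame at those dividing $\Ns$. So they are Dirichlet characters modulo $\Ns$, and $\psi_1/\psi_2$ has order $t_p$ on $I_p$ for each $p\mid\Ns$. This forces $t_p\mid p-1$, and then $\varphi(t_p)\le w_p(t_p)$. Hence there are at most $Y$ reducible $\rho_f$.

Suppose next that $f\in\mathcal A$ and that $\rho_f$ is irreducible and unramified at some $p_0\mid\Nu$. By (D2) and Theorem \ref{thm:serre}, $\rho_f\cong\rho_{f'}$ for a newform $f'$ of weight $k$ whose level divides $N^2$ and is prime to $p_0$. At each $p\mid N$ the representation $r_{f'}$ is at most tamely ramified. Its characters on $I_p$ have the same reductions as those of $r_f$, so they are the same. Thus $f'\in\mathcal A\setminus\mathcal B$. Hence there are at most $g-|\mathcal B|$ such $\rho_f$.

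By \eqref{eq:B}, the number of classes that remain is at least
\[
 (g-Y)-Y-(g-|\mathcal B|)\ge2Y .
\]
Each of them is odd, irreducible and unramified outside $\ell N$. Its projectivization has type $\uu$ at each $p\mid\Nu$ and type $t_p$ at each $p\mid\Ns$, so it is counted by $R_\ell(\bt)$.

If two of these classes have conjugate projectivizations, they differ by a character $\psi$ unramified outside $\ell N$. Comparing inertia shows that $\psi$ is unramified at the primes dividing $\Nu$ and at most tamely ramified at those dividing $\Ns$. Comparing determinants shows that $\psi^2$ is unramified at $\ell$. There are at most $2\varphi(\Ns)$ such $\psi$. Therefore
\[
 R_\ell(\bt)\ge\frac{2Y}{2\varphi(\Ns)}=w(\bt).\qedhere
\]
\end{proof}

\subsection{The discriminant bound}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Every representation is odd when $q$ is even, so it suffices to count odd surjections. Write $a=a(G)$ and $b=b(G)$. For each type $t$ that occurs in $G$, let $a_t$ be the least index of a generator of a cyclic subgroup of type $t$. The type and the order of a cyclic subgroup determine each other, so exactly $b$ types have $a_t=a$.

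A prime $p\nmid\ell|G|$ at which $\bar\rho$ has type $t$ divides the discriminant to a power at least $a_t$. Hence \eqref{eq:fixedG} gives
\begin{equation}\label{eq:sum}
 \#\mathcal F^{\rm odd}_{\disc,\Q}(G;X)\ll_q\sum_{N,\ \bt\ :\ \prod_{p\mid N}p^{a_{t_p}}\le X}w(\bt).
\end{equation}

Let $h$ be the multiplicative function supported on squarefree integers with
\[
 h(p)=\frac1p\sum_{t\,:\,a_t=a}w_p(t).
\]
Then $h(p)\ll_q1$. For $t\ge3$, the primes $p\equiv\pm1\pmod t$ have density $2/\varphi(t)$. So for every type $t$, Mertens' theorem in arithmetic progressions gives $\sum_{p\le x}w_p(t)/p^2=\log\log x+O_q(1)$ for $x\ge3$. The standard upper bound for nonnegative multiplicative functions \cite[Theorem 01]{HT} now yields, for $x\ge1$,
\[
 \sum_{m\le x}m\,h(m)\ \ll_q\ \frac{x^2}{\log2x}\prod_{p\le x}\Big(1+\frac{h(p)}p\Big)\ \ll_q\ x^2(\log2x)^{b-1}.
\]

In \eqref{eq:sum}, first fix the primes with $a_{t_p}>a$, together with their types. Let $Q\le X$ be the product of the corresponding $p^{a_{t_p}}$. Sum over the remaining primes using the last estimate with $x=(X/Q)^{1/a}$, and then sum over the data that were fixed. This bounds \eqref{eq:sum} by a constant times
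\[
 X^{2/a}(\log X)^{b-1}\prod_p\Big(1+\sum_{t\,:\,a_t>a}w_p(t)\,p^{-2a_t/a}\Big).
\]
Each term of the inner sum is $O_q(p^{-1-2/a})$, so the product converges.
\end{proof}

\end{document}
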